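\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\cM}[1]{\overline{\mathcal{M}(#1)}}

\begin{document}

\title{A Short Proof of the Associativity of Gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qin proved that compatible manifold with faces structures on compactified moduli spaces give rise to associative gluing maps. We give a short proof. Starting from arbitrary inward vector fields, we apply one explicit cut-off formula twice for each critical point, and then compose the flows. The gluing parameters range over $[0,1)$ for all moduli spaces at once, even when there are infinitely many critical points.
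\end{abstract}

\maketitle

\section{Introduction}

Since the work of Floer \cite{floer}, moduli spaces of gradient trajectories have been studied by compactifying them with broken trajectories and by gluing the pieces of a broken trajectory back together. Three consecutive trajectories can be glued in two orders. The approach of Cohen, Jones and Segal \cite{CJS} to Morse theory asks that the results agree:
\[
(\gamma_1\#_{\lambda_1}\gamma_2)\#_{\lambda_2}\gamma_3
=\gamma_1\#_{\lambda_1}(\gamma_2\#_{\lambda_2}\gamma_3).
\]
Qin \cite{qin} showed that this can be arranged whenever the compactified moduli spaces are manifolds with faces and the faces are products of smaller ones. He deduced it from a general theorem on collars, \cite[Theorem 4.4]{qin}, which he proved by a double induction on pairs of critical points and on strata, using normal frames, connections and exponential maps. The purpose of this paper is to give a simpler proof of that theorem.

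There are several related constructions. Wehrheim \cite{wehrheim} builds explicit associative gluing maps for Morse-Smale pairs that are Euclidean near the critical points. Compatible collars on a single manifold with faces are constructed by Laures \cite[Lemma 2.1.6]{laures}, Albin and Melrose \cite[Proposition 1.2]{AM}, Yoshida \cite[Theorem 3.28]{yoshida}, and Goodwillie, Igusa, Malkiewich and Merling \cite[Lemma 5.6]{GIMM}. Porcelli and Smith \cite[Lemma 3.19]{PS} prove a relative version, which extends collars given consistently on the faces. Such a result, followed by an induction over the moduli spaces, is the other natural route to Qin's theorem. In Floer theory one may also enlarge the spaces by attaching outer collars, as in \cite{BX}, but here the given spaces are to be kept.

The argument closest to ours is that of Albin and Melrose. The description of compatible collars by commuting vector fields, and the device of carrying a field off a face along a normal flow and cutting it off, are both found there. They construct each new field on the faces first, by an induction on dimension, and then extend it and shrink the neighborhoods. We never extend data from a union of faces. We choose unrelated vector fields on all the moduli spaces, and for a critical point $r$ we overwrite them, near all faces broken at $r$ simultaneously, by the fields of the two factors. One pass through the critical points makes the fields agree with the product structures. A second pass of the same operation makes them commute near the faces. There is no induction over moduli spaces, strata or dimension, and no collar is ever shrunk. For this reason the constants $\epsilon_I$ of \cite{qin} can all be taken equal to $1$.

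Sections \ref{sec:moduli}--\ref{sec:general} fix the notation and state the results. Section \ref{sec:faces} contains two elementary facts about faces, and Section \ref{sec:proof} contains the proof. Section \ref{sec:byproduct} treats a single manifold with faces.

\section{Moduli Spaces}\label{sec:moduli}

Let $f$ be a Morse function on a Hilbert-Riemannian manifold $M$, with $-\nabla f$ Morse-Smale, and let $\Omega$ be its set of critical points. For $p\neq q$ in $\Omega$, let $\M(p,q)$ be the space of unparametrized trajectories of $-\nabla f$ from $p$ to $q$. Write $p\succ q$ if there is such a trajectory.

A \emph{chain} from $p$ to $q$ is a set $I=\{r_0,\dots,r_{k+1}\}$ with $p=r_0\succ\dots\succ r_{k+1}=q$. Put
\[
I^\circ=\{r_1,\dots,r_k\},\qquad |I|=k,\qquad
\M_I=\prod_{i=0}^{k}\M(r_i,r_{i+1}).
\]
Thus $\M_I$ consists of the trajectories broken exactly at the points of $I^\circ$. We write $J\preceq I$ if $J\subseteq I$ and both chains go from $p$ to $q$. If $I_1$ ends where $I_2$ begins, their union is a chain $I_1\cdot I_2$, and we write $x_1\cdot x_2$ for the point $(x_1,x_2)$ of $\M_{I_1\cdot I_2}=\M_{I_1}\times\M_{I_2}$.

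\section{Main Theorems}\label{sec:main}

The following is the hypothesis of \cite{qin}. Manifolds with faces and their strata are recalled in Section \ref{sec:general}.

\begin{assumption}\label{assumption}
The set $\Omega$ is countable and partially ordered by $\succ$. For $p\succ q$, the space $\M(p,q)$ is a finite dimensional manifold, and it has a compactification $\cM{p,q}$ which is a compact smooth manifold with faces. Moreover:

(1). $\cM{p,q}=\bigsqcup_I\M_I$, where $I$ runs over the chains from $p$ to $q$. The $k$-stratum is $\bigsqcup_{|I|=k}\M_I$, and each $\M_I$, with its own smooth structure, is an open submanifold of its stratum.

(2). For $p\succ r\succ q$, the map $\cM{p,r}\times\cM{r,q}\to\cM{p,q}$, $(x_1,x_2)\mapsto x_1\cdot x_2$, is a smooth embedding.
\end{assumption}

A gluing parameter for $I$ is a tuple $\Lambda=(\lambda_r)_{r\in I^\circ}\in[0,1)^{|I|}$. For $J\preceq I$, let $\Lambda_J$ be the restriction of $\Lambda$ to $J^\circ$, and let $\Lambda(I-J)$ be the parameter for $I$ obtained by replacing $\lambda_r$ with $0$ for all $r\in J^\circ$. Given parameters $\Lambda_1$ for $I_1$ and $\Lambda_2$ for $I_2$, let $\Lambda_1\cdot\Lambda_2=(\Lambda_1,0,\Lambda_2)$, a parameter for $I_1\cdot I_2$.

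\begin{definition}\label{def:gluing}
Let $I$ be a chain from $p$ to $q$. A \emph{gluing map} is a smooth embedding $G_I:\M_I\times[0,1)^{|I|}\to\cM{p,q}$ such that $G_I(x,0)=x$ and the following \emph{stratum condition} holds: $G_I(x,\Lambda)\in\M_J$, where $J\preceq I$ is given by $J^\circ=\{r\in I^\circ\mid\lambda_r=0\}$.
\end{definition}

\begin{theorem}\label{thm:gluing}
Under Assumption \ref{assumption}, there are gluing maps $G_I$, one for each chain, with the following properties.

(1). If $J\preceq I$, $x\in\M_I$, and $\lambda_r>0$ for all $r\in I^\circ\setminus J^\circ$, then
\begin{equation}\label{eq:one}
G_I(x,\Lambda)=G_J\bigl(G_I(x,\Lambda(I-J)),\Lambda_J\bigr).
\end{equation}

(2). If $I_1$ ends where $I_2$ begins, then for all $x_i\in\M_{I_i}$ and $\Lambda_i\in[0,1)^{|I_i|}$,
\begin{equation}\label{eq:two}
G_{I_1\cdot I_2}(x_1\cdot x_2,\Lambda_1\cdot\Lambda_2)
=\bigl(G_{I_1}(x_1,\Lambda_1),G_{I_2}(x_2,\Lambda_2)\bigr).
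\end{equation}
\end{theorem}

This is \cite[Theorem 3.2]{qin} with every $\epsilon_I$ equal to $1$. It is a special case of Theorem \ref{thm:collar} below. The next two statements follow from it just as in \cite{qin}. Write $\gamma_1\#_\lambda\gamma_2=G_{\{p,r,q\}}(\gamma_1\cdot\gamma_2,\lambda)$ for $\gamma_1\in\M(p,r)$ and $\gamma_2\in\M(r,q)$.

\begin{theorem}\label{thm:assoc}
Under Assumption \ref{assumption}, for $\gamma_i\in\M(p_{i-1},p_i)$, $i=1,2,3$, and $\lambda_1,\lambda_2\in(0,1)$,
\[
(\gamma_1\#_{\lambda_1}\gamma_2)\#_{\lambda_2}\gamma_3
=\gamma_1\#_{\lambda_1}(\gamma_2\#_{\lambda_2}\gamma_3).
\]
\end{theorem}

\begin{proof}
Let $I=\{p_0,p_1,p_2,p_3\}$ and $x=\gamma_1\cdot\gamma_2\cdot\gamma_3$. By \eqref{eq:two}, the left side is $G_{\{p_0,p_2,p_3\}}(G_I(x,\lambda_1,0),\lambda_2)$ and the right side is $G_{\{p_0,p_1,p_3\}}(G_I(x,0,\lambda_2),\lambda_1)$. By \eqref{eq:one}, both equal $G_I(x,\lambda_1,\lambda_2)$.
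\end{proof}

\begin{proposition}
The conclusions of Theorems \ref{thm:gluing} and \ref{thm:assoc} hold for a Morse-Smale gradient in each of the following cases.

(1). $M$ is complete, $f$ satisfies Condition (C) and has finite indices, and the metric is locally trivial in the sense of \cite[Definition 2.16]{qin1}.

(2). $M$ is compact, and the $\M(p,q)$ are given suitable smooth structures.
\end{proposition}

\begin{proof}
Assumption \ref{assumption} holds in these cases by \cite[Theorem 3.3]{qin1} and \cite[Theorem 7.5]{qin2}, respectively.
\end{proof}

\section{Generalization}\label{sec:general}

A smooth manifold with corners is locally modeled on open subsets of $[0,\infty)^n$. Its \emph{$k$-stratum} is the set of points at which exactly $k$ coordinates vanish. It is a \emph{manifold with faces} \cite{janich} if, for every $k$, each point of the $k$-stratum lies in the closures of $k$ different components of the $1$-stratum.

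From now on $\Omega$ is any partially ordered set, and $\M(p,q)$ is any manifold given for $p\succ q$. Chains, Assumption \ref{assumption} and Definition \ref{def:gluing} keep their meaning. The following is \cite[Theorem 4.4]{qin}, again with $\epsilon_I=1$.

\begin{theorem}\label{thm:collar}
For any $\Omega$ and $\M(p,q)$ satisfying Assumption \ref{assumption}, there are gluing maps $G_I$ for all chains $I$ which satisfy \eqref{eq:one} and \eqref{eq:two}.
\end{theorem}

\section{Face Structures}\label{sec:faces}

Abbreviate $\cM{p,q}$ to $X_{pq}$. For $r\in\Omega$, define $F_r=F_r^{pq}\subseteq X_{pq}$ to be $X_{pr}\times X_{rq}$ if $p\succ r\succ q$, and to be empty otherwise. We omit the superscripts when $p$ and $q$ are clear. A point of $\M_I$ lies in $F_r$ if and only if $r\in I^\circ$. Hence distinct faces $F_r$ and $F_s$ can meet only if $r$ and $s$ are comparable, and for $p\succ r\succ s\succ q$,
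\begin{equation}\label{eq:corner}
F_r\cap F_s=X_{pr}\times X_{rs}\times X_{sq}=F_r^{ps}\times X_{sq}=X_{pr}\times F_s^{rq}.
\end{equation}

Call a chart $(-1,1)^m\times[0,1)^k$ of $X_{pq}$ \emph{adapted} if its last $k$ coordinates $x_r$ are indexed by those $r$ for which $F_r$ meets the chart, and $F_r$ is given in it by $x_r=0$.

\begin{lemma}\label{lem:charts}
Adapted charts cover $X_{pq}$, and only finitely many $F_r^{pq}$ are nonempty.
\end{lemma}

\begin{proof}
Take a chart $(-1,1)^m\times[0,1)^k$ centered at $x\in\M_I$, where $k=|I|$. It meets the $1$-stratum in $k$ connected walls. Since the $1$-stratum is the disjoint union of the open sets $\M_{\{p,r,q\}}$, each wall lies in one of these; label the wall by that $r$. The compact set $F_r$ is the closure of $\M_{\{p,r,q\}}$, so it meets the chart in the closure of the walls labeled $r$. The labels are therefore the $r$ with $x\in F_r$. There are $k$ of them, so each occurs once and the chart is adapted. Finiteness follows by compactness.
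\end{proof}

In particular $F_r$ is a submanifold with corners, and by (2) of Assumption \ref{assumption} it is diffeomorphic to $X_{pr}\times X_{rq}$ by the natural map.

An \emph{$r$-field} on $X_{pq}$ is a smooth vector field that points strictly inward along $F_r$ and is tangent to all $F_s$ with $s\neq r$. In adapted charts this means that $Vx_r>0$ on $F_r$ and $Vx_s=0$ on $F_s$. These conditions are pointwise and convex. So $r$-fields exist: use a partition of unity to patch $\partial/\partial x_r$, on the adapted charts that meet $F_r$, with $0$ on the others.

\begin{lemma}\label{lem:flow}
The flow $\phi^u$ of an $r$-field $V$ is defined for all $u\ge0$, and it preserves $F_s$ and its complement for each $s\ne r$. A trajectory can be continued backward until it reaches $F_r$, and no further. The map
\[
c:F_r\times[0,\infty)\to X_{pq},\qquad c(z,u)=\phi^u(z),
\]
is a diffeomorphism onto an open set.
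\end{lemma}

\begin{proof}
In an adapted chart write $Vx_s=g_sx_s$ for $s\neq r$. Extend the $g_s$ and the other components of $V$ smoothly across the boundary. Along an integral curve $\dot x_s=g_sx_s$, so $x_s$ stays zero or stays positive, while $\dot x_r>0$ near $F_r$. Together with compactness, this proves the statements about trajectories. A point lies in the image of $c$ exactly when its backward trajectory reaches $F_r$. This happens at most once, and transversally. By the implicit function theorem the image is open, and the place $z$ and time $u$ of arrival are smooth functions on it. They give the inverse of $c$.
\end{proof}

\section{Proof of Theorem \ref{thm:collar}}\label{sec:proof}

A \emph{system} $V$ consists of a $t$-field $V_t=V_t^{pq}$ on $X_{pq}$ for all $p\succ q$ and all $t\in\Omega$, with $V_t^{pq}=0$ unless $p\succ t\succ q$. No relation between the fields is required, so systems exist. Let $\phi_t^u$ be the flow of $V_t$, let $c_t$ be its collar from Lemma \ref{lem:flow}, and let $C_t=C_t^{pq}$ be the image of $c_t$. On a product of manifolds we write $A+B$ for the vector field $(A,B)$.

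\begin{definition}
Let $s\in\Omega$. Consider the following conditions, each required for all $p\succ s\succ q$ and all $t\neq s$. The system $V$ is \emph{matched at $s$} if
\[
V_t^{pq}=V_t^{ps}+V_t^{sq}\quad\text{on } F_s=X_{ps}\times X_{sq}.
\]
It is \emph{straight at $s$} if, in the coordinates given by $c_s$,
\[
V_t=V_t|_{F_s}+0\quad\text{on } F_s\times[0,1].
\]
\end{definition}

We shall produce a system that is matched and straight at every point of $\Omega$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $V$ be a system and $r\in\Omega$. For $p\succ r\succ q$, use $c_r$ to identify $C_r^{pq}$ with $X_{pr}\times X_{rq}\times[0,\infty)$, and call the last coordinate $u$. On $C_r^{pq}$ put
\begin{equation}\label{eq:S}
\widehat V_t^{pq}=V_t^{pr}+V_t^{rq}+\delta_{tr}\,\partial_u,
\qquad
V_t'=\chi(u)\,\widehat V_t+(1-\chi(u))\,V_t .
\end{equation}
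Outside $C_r^{pq}$, and on all the other spaces $X_{pq}$, put $V'_t=V_t$. We write $S_rV=V'$.

For $s\neq r$, the face $F_s$ meets $C_r$ in $(F_r\cap F_s)\times[0,\infty)$, by Lemma \ref{lem:flow}. So \eqref{eq:corner} shows that $\widehat V_t$ is a $t$-field on $C_r$. Since $\chi(u)$ has compact support in $C_r$, and convex combinations of $t$-fields are $t$-fields, $V'$ is again a system.

\begin{lemma}\label{lem:key}
Let $V'=S_rV$ and $s\neq r$.

(1). $V'$ is matched and straight at $r$.

(2). If $V$ is matched at $s$, then so is $V'$.

(3). If $V$ is matched at $r$ and straight at $s$, then $V'$ is straight at $s$.
\end{lemma}

\begin{proof}
(1). We have $\widehat V_r=\partial_u=V_r$, so $V_r$ and $c_r$ are unchanged. The fields on $X_{pr}$ and $X_{rq}$ are unchanged too, and $V'_t=\widehat V_t$ for $u\le1$.

(2). Let $p\succ s\succ q$ and $t\neq s$. If $r$ lies neither between $p$ and $s$ nor between $s$ and $q$, then $C_r^{pq}$ misses $F_s$, and nothing changes on $F_s$, $X_{ps}$ or $X_{sq}$. The two remaining cases are symmetric, so suppose $p\succ r\succ s$. Then the fields on $X_{sq}$ are unchanged. On $F_s$ we have $V_r^{pq}=V_r^{ps}+0$. Therefore
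\[
C_r^{pq}\cap F_s=C_r^{ps}\times X_{sq},
\]
and the two collars give this set the same coordinates in $X_{pr}\times X_{rs}\times X_{sq}\times[0,\infty)$. As $V$ is matched at $s$, on this set we have
\[
V_t^{pq}=V_t^{ps}+V_t^{sq},\qquad
\widehat V_t^{pq}=V_t^{pr}+(V_t^{rs}+V_t^{sq})+\delta_{tr}\,\partial_u
=\widehat V_t^{ps}+V_t^{sq}.
\]
Combining these with weights $1-\chi(u)$ and $\chi(u)$ gives $(V')_t^{pq}=(V')_t^{ps}+V_t^{sq}$. On the rest of $F_s$ neither side has changed.

(3). Work in one $X_{pq}$, and let $N=c_s(F_s\times[0,1])$. Since $V$ is straight at $s$, for $w\in[0,1]$ the map $c_s(\cdot,w)$ carries $V_r$-trajectories in $F_s$ to $V_r$-trajectories, and a trajectory and its image reach $F_r$ at the same time. Hence $N\setminus C_r=c_s((F_s\setminus C_r)\times[0,1])$, where the fields do not change, and $N\cap C_r$ has the coordinates
\[
(y,u,w)\longmapsto c_s(c_r(y,u),w)=c_r(c_s(y,w),u)
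\]
with $y\in F_r\cap F_s$, $u\geq 0$ and $w\in[0,1]$. Since $V$ is matched at $r$, formula \eqref{eq:S} reads in these coordinates
\[
V'_t(y,u,w)=\chi(u)\,V_t(y,0,w)+(1-\chi(u))\,V_t(y,u,w).
\]
For $t=s$ this gives $V_s'=V_s=\partial_w$, so $c_s$ is unchanged on $F_s\times[0,1]$. For $t\neq s$, the field $V_t$ is independent of $w$ and has no $\partial_w$ component, and the formula shows the same for $V'_t$. Thus $V'$ is straight at $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:collar}]
Enumerate $\Omega$ in any order, and apply the operations $S_r$ in that order to a system $V$. By Lemma \ref{lem:charts}, the fields on each $X_{pq}$ change only finitely often, so there is a limit system $SV$. Being matched or straight along one face involves at most three of the spaces, so these properties pass to the limit. By (1) and (2) of Lemma \ref{lem:key}, $SV$ is matched everywhere. Now do the same starting from $SV$. Every intermediate system is matched everywhere, so (3) applies at each step. Hence $S(SV)$ is matched and straight everywhere.

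Use the flows of this system. For a chain $I$ from $p$ to $q$ with $I^\circ=\{r_1,\dots,r_k\}$, define
\begin{equation}\label{eq:G}
G_I(x,\Lambda)=\phi_{r_1}^{\lambda_{r_1}}\circ\dots\circ\phi_{r_k}^{\lambda_{r_k}}(x),
\qquad x\in\M_I,\quad\Lambda\in[0,1)^{k}.
\end{equation}
Clearly $G_I(x,0)=x$. Each $\phi_{r_i}$ is applied to a point of $F_{r_i}$, because $x\in F_{r_i}$ and the other flows preserve this face. So $G_I$ is the inclusion of $\M_I\times[0,1)^k$ followed by the embeddings
\[
c_{r_i}\times\mathrm{id}:F_{r_i}\times[0,1)^{i}\to X_{pq}\times[0,1)^{i-1},\qquad i=k,\dots,1.
\]
It is therefore a smooth embedding. By Lemma \ref{lem:flow}, $G_I(x,\Lambda)\in F_s$ if and only if $s\in I^\circ$ and $\lambda_s=0$. This is the stratum condition.

Straightness at $s$ gives
\[
\phi_t^a\,\phi_s^w(z)=\phi_s^w\,\phi_t^a(z)\qquad(z\in F_s,\ t\neq s,\ a\ge0,\ 0\le w\le1).
\]
Thus adjacent flows in \eqref{eq:G} may be exchanged repeatedly, and their order does not matter. Applying first the flows indexed by $I^\circ\setminus J^\circ$, and then those indexed by $J^\circ$, we obtain \eqref{eq:one}.

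Finally, let $I_1$ go from $p$ to $r$ and $I_2$ from $r$ to $q$. The entry of $\Lambda_1\cdot\Lambda_2$ at $r$ is $0$, so the left side of \eqref{eq:two} is computed inside $F_r=X_{pr}\times X_{rq}$. The system is matched at $r$. Hence on $F_r$ we have $V_t=V_t^{pr}+0$ for $t\in I_1^\circ$, and $V_t=0+V_t^{rq}$ for $t\in I_2^\circ$. This gives \eqref{eq:two}.
\end{proof}

\section{A Byproduct}\label{sec:byproduct}

For a single manifold there is nothing to match, and one pass is enough. This recovers \cite[Proposition 7.1]{qin}.

Let $L$ be a compact manifold with faces. Let $F_1,\dots,F_n$ be faces of $L$, each a union of pairwise disjoint closures of components of the $1$-stratum. Suppose that they cover the boundary and have pairwise disjoint interiors. For $I\subseteq\{1,\dots,n\}$, let $F_I^\circ$ be the set of points that lie in $F_i$ exactly when $i\in I$. For $\Lambda\in[0,1)^I$ and $J\subseteq I$, let $\Lambda_J$ be the restriction to $J$, and let $\Lambda(I-J)$ be obtained by setting the entries in $J$ to $0$.

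\begin{proposition}
There are smooth embeddings $G_I:F_I^\circ\times[0,1)^I\to L$ such that $G_I(x,0)=x$ and $G_I(x,\Lambda)\in F^\circ_{\{i\in I\mid\lambda_i=0\}}$, and such that \eqref{eq:one} holds whenever $J\subseteq I$ and $\lambda_i>0$ for all $i\in I\setminus J$.
\end{proposition}

\begin{proof}
At a point of the $k$-stratum the $k$ walls belong to $k$ different $F_i$, so adapted charts exist and Lemma \ref{lem:flow} applies. Choose an $i$-field $V_i$ for each $i$. Define $S_r$ by the second formula of \eqref{eq:S}, with $\widehat V_r=\partial_u$ and $\widehat V_t=V_t|_{F_r}+0$ for $t\neq r$. The result is straight at $r$. The proof of (3) of Lemma \ref{lem:key} used matching only to put $\widehat V_t$ in this form, so $S_r$ preserves straightness at the other faces. Apply $S_1,\dots,S_n$ and define $G_I$ by \eqref{eq:G}. The required properties follow as in Section \ref{sec:proof}.
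\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} P. Albin and R. Melrose, Resolution of smooth group actions, arXiv:1012.5765.

\bibitem{BX} S. Bai and G. Xu, Arnold conjecture over integers, arXiv:2209.08599.

\bibitem{CJS} R. Cohen, J. Jones and G. Segal, Morse theory and classifying spaces, preprint, 1995.

\bibitem{floer} A. Floer, Morse theory for Lagrangian intersections, J. Differential Geom. {\bf 28} (1988), 513--547.

\bibitem{GIMM} T. Goodwillie, K. Igusa, C. Malkiewich and M. Merling, The splitting of the stable space of equivariant $h$-cobordisms, arXiv:2611.09557.

\bibitem{janich} K. J\"anich, On the classification of $O(n)$-manifolds, Math. Ann. {\bf 176} (1968), 53--76.

\bibitem{laures} G. Laures, On cobordism of manifolds with corners, Trans. Amer. Math. Soc. {\bf 352} (2000), 5667--5688.

\bibitem{PS} N. Porcelli and I. Smith, Bordism of flow modules and exact Lagrangians, arXiv:2401.11766.

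\bibitem{qin1} L. Qin, On moduli spaces and CW structures arising from Morse theory on Hilbert manifolds, J. Topol. Anal. {\bf 2} (2010), 469--526.

\bibitem{qin2} L. Qin, An application of topological equivalence to Morse theory, arXiv:1102.2838.

\bibitem{qin} L. Qin, On the associativity of gluing, arXiv:1107.5527.

\bibitem{wehrheim} K. Wehrheim, Smooth structures on Morse trajectory spaces, featuring finite ends and associative gluing, Geom. Topol. Monogr. {\bf 18} (2012), 369--450.

\bibitem{yoshida} J. Yoshida, Transversality theorem in highly relative situations and its application, arXiv:1703.02146.

\end{thebibliography}

\end{document}
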